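# Use of moment polynomials for predicting the initial stiffness of granular materials from their Particle Size Distribution with guaranteed accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

A neural network trained on about 700 Discrete Element Method (DEM) simulations can relate the Particle Size Distribution (PSD) of a sphere packing to its mechanical parameters, but it gives no error bound and leaves the relationship hidden. Here the relationship is made explicit for the initial tangent stiffness. The stiffness tensor of any packing with linear sticking contacts is shown to lie within an explicit relative error of a polynomial in the radii. For a size ratio of 3 and degree five, this error is 1/97. If the contact network is statistically independent of the radii, five moments therefore determine the mean tangent modulus of every PSD to about 1%, and the number of moments is optimal to within two. With 5% noise per simulation, 70 simulations predict the bulk and shear moduli of every PSD with a root mean square error below 5% of their largest values. Without noise, $\exp(\Theta(\sqrt{\log(1/\delta)}))$ evaluations are necessary and sufficient for accuracy $\delta$. The results are analytical and do not cover sliding or the ultimate stress.

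## 1. Introduction

The stiffness of a dry granular soil depends on the properties of its grains and on their arrangement. The PSD is among the easiest properties to measure, but it is a whole curve, and it is not evident which of its features matter.

Tejada and Antolin [1] addressed this question with 92,378 DEM triaxial tests on spheres whose sizes spanned a ratio of 3, divided into ten bins. They fitted each test to the Duncan-Chang model [2], whose parameters are the initial tangent modulus $E_0$ and the ultimate deviatoric stress $\sigma_{\rm ult}$. They found no correlation with the usual geotechnical and statistical descriptors. In contrast, a Neural Network (NN) trained on about 700 tests reproduced both parameters to the precision of one test, which was about 5% for $E_0$.

Other studies point to the moments of the PSD. Ogarko and Luding [3] observed that hard-sphere mixtures sharing five moments have nearly equal glassy properties and jamming densities. Polydispersity and skewness have been used to predict packing fractions [4,5] and to replace polydisperse suspensions by bidisperse ones [6]. For elasticity, the closest work is that of Shaebani et al. [7], who expressed the moduli through moments by combining a mean-field description of the contacts with affine particle motion. To our knowledge, none of these reductions has a proved error bound, and no bound is known on the number of simulations needed to learn the dependence on the PSD.

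In this research both bounds are obtained for the tangent stiffness, with the contact law of [1] and with all non-affine translations and rotations retained. There are three differences with respect to the NN approach:

1. The relevant descriptors are identified, and their number is shown to be nearly minimal.
2. The error is bounded for every PSD in the size range, whether binned or continuous.
3. The size of the training dataset is bounded from above and, for exact data, from below.

Several tools are borrowed. The complementary energy principle for contact networks is standard [8]. Positive spectral representations of effective moduli go back to Bergman and Milton (see [9]), and Mattei, Milton and Putinar [10] combined them with Chebyshev approximation. Products of moments appear in weak-disorder expansions for resistor networks [11]. The design of experiments follows [12,13].

The scope is narrower than that of [1] in two respects. First, $E_0$ is here the true initial slope of the stress-strain curve. The values in [1] were fitted up to 20% strain, so they also reflect sliding and rearrangement, and our bounds are not proved for them or for $\sigma_{\rm ult}$. Second, although the polynomial approximation holds for every packing, passing from it to the PSD requires a statistical assumption on the contact network. No simulations are reported.

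Section 2 describes the model and this assumption. Section 3 constructs the moment polynomials. Section 4 studies their predictive ability and the amount of data they require, and Section 5 gives the conclusions.

## 2. Virtual small-strain testing

### 2.1. Setup

A PSD is a probability measure $\mu$ on an interval of radii $[a,b]$, with $0<a<b$, counted by number. Its moments are $m_j=\int r^j\,d\mu(r)$. A periodic sample contains $N$ spheres whose radii $R_i$ are drawn independently from $\mu$.

In [1], $b/a=3$ and a mass fraction $p_i$ is spread uniformly over bin $i$. Writing $\langle\cdot\rangle_i$ for the uniform average over that bin,

$$m_j=\frac{\sum_i p_i\langle r^{j-3}\rangle_i}{\sum_i p_i\langle r^{-3}\rangle_i}.\tag{1}$$

The *fabric* $F$ of a sample consists of:

- the list of contacts $c$, each joining two different spheres $i$ and $j$;
- the outward unit normals $\mathbf n_{ic}=-\mathbf n_{jc}$;
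- the solid fraction $\phi$;
- the Young's moduli $E_i$ of the spheres.

In [1] all $E_i$ equal $E$. Unequal moduli are needed only in Section 4.3.

Stresses are referred to the nominal volume $V=4\pi Nm_3/(3\phi)$. A modulus measured with the actual volume is converted by multiplying it by $\sum_iR_i^3/(Nm_3)$.

### 2.2. Mechanical model

The normal stiffness $k_c$ and the directional factor $\Lambda_c$ of a contact are given by

$$\frac1{k_c}=\frac1{2E_iR_i}+\frac1{2E_jR_j},\qquad \Lambda_c=\mathbf n_{ic}\otimes\mathbf n_{ic}+\kappa\,(I-\mathbf n_{ic}\otimes\mathbf n_{ic}),$$

where $\kappa>0$ is the ratio of shear to normal stiffness (0.25 in [1]). During a small strain increment $\varepsilon$, contacts neither open nor slide. Geometric terms proportional to the pre-existing forces are omitted, as they scale with the confining pressure ($10^{-4}E$ in [1]).

With non-affine translations $\mathbf u_i$ and rotations $\boldsymbol\omega_i$, the relative displacement at a contact is

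$$\boldsymbol\Delta_c=(R_i+R_j)\,\varepsilon\,\mathbf n_{ic}+\mathbf u_j-\mathbf u_i+R_j\boldsymbol\omega_j\times\mathbf n_{jc}-R_i\boldsymbol\omega_i\times\mathbf n_{ic}.$$

The stiffness tensor $\mathbb C$ is defined by

$$W=V\,\varepsilon:\mathbb C:\varepsilon=\min_{\mathbf u,\boldsymbol\omega}\sum_ck_c\,\boldsymbol\Delta_c\cdot\Lambda_c\boldsymbol\Delta_c .$$

It is convenient to work with forces. Let $H$ be the space of families $f=(\mathbf f_{ic})$, with one vector for each side of each contact, and with scalar product

$$\langle f,g\rangle=\sum_i\frac1{2E_i}\sum_{c\ni i}\mathbf f_{ic}\cdot\Lambda_c^{-1}\mathbf g_{ic}.$$

Let $S\subset H$ be the subspace of equilibrated forces:

$$\mathbf f_{jc}=-\mathbf f_{ic},\qquad\sum_{c\ni i}\mathbf f_{ic}=0,\qquad\sum_{c\ni i}\mathbf n_{ic}\times\mathbf f_{ic}=0 .$$

Let $Q$ be the orthogonal projector onto $S$, and put $\mathbf z_{ic}=2E_i\Lambda_c\varepsilon\,\mathbf n_{ic}$. Since the particles are spheres, the radius cancels from the torque balance. Hence **$Q$ and $z$ do not depend on the radii**.

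The radii enter only through the self-adjoint operator $R$ that multiplies $\mathbf f_{ic}$ by $R_i$. On $S\oplus S^\perp$ we write

$$R=\begin{pmatrix}A&B\\B^T&X\end{pmatrix}.$$

Each block is linear in the radii.

**Lemma 1.** *With $K=A-BX^{-1}B^T$,*

$$W=\max_{f\in S}\big(2\langle f,Rz\rangle-\langle f,R^{-1}f\rangle\big)=\langle QRz,\,K\,QRz\rangle.\tag{2}$$

*Proof.* Each contact satisfies

$$k_c\boldsymbol\Delta_c\cdot\Lambda_c\boldsymbol\Delta_c\ \ge\ 2\,\mathbf f_{ic}\cdot\boldsymbol\Delta_c-\mathbf f_{ic}\cdot\Lambda_c^{-1}\mathbf f_{ic}/k_c,$$

with equality at the contact force $\mathbf f_{ic}=k_c\Lambda_c\boldsymbol\Delta_c$. If $\mathbf f_{jc}=-\mathbf f_{ic}$, the quadratic terms on the right add up to $\langle f,R^{-1}f\rangle$. Regrouping the linear terms by spheres gives

$$\sum_c\mathbf f_{ic}\cdot\boldsymbol\Delta_c=\langle f,Rz\rangle-\sum_i\Big(\mathbf u_i\cdot\sum_{c\ni i}\mathbf f_{ic}+R_i\boldsymbol\omega_i\cdot\sum_{c\ni i}\mathbf n_{ic}\times\mathbf f_{ic}\Big).$$

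The last sum vanishes on $S$, so $W$ is at least the maximum in (2). At the minimizing displacements the contact forces belong to $S$, by stationarity, and they give equality. Finally, block inversion shows that the inverse of $QR^{-1}Q$ on $S$ is $K$. ∎

### 2.3. Packing protocols

A *protocol* is a probability density $p(F\mid R_1,\dots,R_N)$ for the fabric, with respect to a fixed reference measure. The number of contacts and the moduli are assumed bounded. The mean stiffness is $\bar{\mathbb C}(\mu)=\mathbb E\,\mathbb C$, and we set

$$M(\mu)=\varepsilon:\bar{\mathbb C}(\mu):\varepsilon,\qquad E_0(\mu)=\min_{\varepsilon_{11}=1}\varepsilon:\bar{\mathbb C}(\mu):\varepsilon .$$

Thus $E_0$ is the axial modulus at constant lateral stress. For an isotropic mean stiffness, the bulk and shear moduli are values of $M$ for suitable fixed strains, and they determine $E_0$.

Two classes of protocols are considered.

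- A protocol has **order $s$** if $p$ is a polynomial of degree at most $s$ in each radius separately. Its coefficients may depend on $m_1,m_2,m_3$ in any way.
- A protocol is **neutral** if $p$ depends neither on the radii nor on $\mu$.

Order 0 already allows the density and the coordination number to vary with polydispersity and skewness.

Positive orders also allow larger spheres to have more contacts. For example, give each sphere a binomial label with $s$ trials and success probability $(R_i-a)/(b-a)$, and generate the fabric from the labels by any rule. The resulting protocol has order $s$.

These classes are statistical closures. They do not force the branch vectors to close around loops of contacts, as they do in a DEM packing, and we do not claim that the protocol of [1] belongs to them. They place no restriction on topology, anisotropy or distance from isostaticity.

## 3. Moment polynomials

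Let $T_j$ be the Chebyshev polynomial of degree $j$. For $n\ge3$, define

$$\eta_n=\frac1{T_{n-1}\!\left(\frac{b+a}{b-a}\right)}\ \le\ 2\left(\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\right)^{n-1}.$$

We also use the rescaled polynomials

$$\pi_j(x)=T_j\!\left(\frac{a+b-2x}{b-a}\right)\Big/\,T_j\!\left(\frac{b+a}{b-a}\right).$$

They satisfy $\pi_j(0)=1$, and $|\pi_j|\le\eta_{j+1}$ on $[a,b]$.

### 3.1. Polynomial approximation of the stiffness

The first result makes no statistical assumption.

**Theorem 1.** *For every fabric and every $n\ge3$, there is a polynomial $P_n$ of total degree at most $n$ in $R_1,\dots,R_N$, quadratic in $\varepsilon$, such that*

$$|P_n-W|\le\eta_nW$$

*for all strains and all radii in $[a,b]$.*

*Proof.* Suppose first that all radii lie in $(a,b)$. The operators $R-a$ and $b-R$ are then positive definite, and so are their Schur complements. Hence

$$\tau_a=\frac{A-a-B(X-a)^{-1}B^T}{b-a},\qquad\tau_b=\frac{b-A-B(b-X)^{-1}B^T}{b-a}$$

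are nonnegative operators on $S$. Let $X=\sum_lx_l\Pi_l$ be the spectral decomposition of $X$, where $a<x_l<b$. Then

$$\tau_l=\frac{B\,\Pi_lB^T}{(x_l-a)(b-x_l)}$$

is nonnegative too. For a function $q$ on $[a,b]$, define

$$\mathcal I[q]=q(a)\tau_a+q(b)\tau_b+\sum_lq(x_l)\tau_l .$$

This map is linear, and it sends nonnegative functions to nonnegative operators.

Write $q$ as its linear interpolant at $a$ and $b$ plus a remainder $(x-a)(b-x)\tilde q(x)$. Collecting the coefficients of $B\,\Pi_lB^T$ gives

$$\mathcal I[q]=\frac{q(a)(A-a)+q(b)(b-A)}{b-a}+B\,\tilde q(X)\,B^T.\tag{3}$$

Equation (3) has two consequences.

- For $q=ab/x$, the interpolant is $a+b-x$ and $\tilde q=-1/x$. Therefore $\mathcal I[ab/x]=K$.
- If $q$ is a polynomial of degree $j$, then $\tilde q$ has degree $j-2$, or vanishes when $j\le1$. Therefore $\mathcal I[q]$ is a polynomial of total degree at most $j$ in the radii.

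Now take $q(x)=ab\,(1-\pi_{n-1}(x))/x$. This is a polynomial of degree $n-2$, and $|q-ab/x|\le\eta_n\,ab/x$ on $[a,b]$. Positivity of $\mathcal I$ gives

$$(1-\eta_n)K\le\mathcal I[q]\le(1+\eta_n)K .$$

By (2), the polynomial $P_n=\langle QRz,\mathcal I[q]\,QRz\rangle$ has the required properties. The inequality extends to radii in $[a,b]$ by continuity. ∎

The error is relative to the true stiffness. The bound therefore stays useful for packings that are much softer than the affine estimate.

### 3.2. Moment polynomials for predicting moduli from PSDs

For an integer partition $\lambda=(\lambda_1,\lambda_2,\dots)$, let $|\lambda|=\sum_i\lambda_i$ and $m_\lambda=\prod_im_{\lambda_i}$. Let $d_n$ be the number of partitions with $|\lambda|\le n$, including the empty one. The classical bound on the partition function [14] gives $d_n\le(n+1)e^{\pi\sqrt{2n/3}}$.

**Theorem 2.** *Let $n\ge3$.*

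*(a) For a protocol of order $s$, there is a function $\hat E_0$ such that every PSD satisfies*

$$|\hat E_0(m_1,\dots,m_{n+s})-E_0(\mu)|\le\eta_nE_0(\mu).$$

*(b) For a neutral protocol and a fixed strain, there are $d_n$ constants $c_\lambda$ such that every PSD satisfies*

$$\Big|\,M(\mu)-\sum_{|\lambda|\le n}c_\lambda\frac{m_\lambda}{m_3}\Big|\le\eta_nM(\mu).\tag{4}$$

*Proof.* Define the tensor $\mathbb C_n$ by $\varepsilon:\mathbb C_n:\varepsilon=\mathbb E[P_n/V]$. Theorem 1 gives, in the sense of quadratic forms,

$$(1-\eta_n)\bar{\mathbb C}\le\mathbb C_n\le(1+\eta_n)\bar{\mathbb C}.$$

For each fabric, $\phi P_np$ has degree at most $n+s$ in each radius. The radii are independent, so its integral over them depends only on $m_1,\dots,m_{n+s}$. The same is then true of $\mathbb C_n$. Minimizing over strains with $\varepsilon_{11}=1$ proves (a).

For a neutral protocol, the average of $\phi P_n$ over the fabric is a fixed polynomial of total degree at most $n$. The mean of each of its monomials is some $m_\lambda$ with $|\lambda|\le n$. Dividing by $4\pi Nm_3/3$ proves (b). ∎

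The proof of (b) extends to densities $p$ that are polynomials of total degree $t$ in the radii and the moments, with $m_j$ counted as degree $j$. The sum in (4) then runs over $|\lambda|\le n+t$.

| $n$ | 4 | 5 | 6 | 7 |
|---|---|---|---|---|
| Relative error $\eta_n$ | 1/26 | 1/97 | 1/362 | 1/1351 |
| Coefficients $d_n$ | 12 | 19 | 30 | 45 |

*Table 1. Accuracy and size of formula (4) for $b/a=3$. Neither depends on $N$ or on the number of bins.*

By (1), the first five moments correspond to mass-weighted averages of $r^{-3},r^{-2},r^{-1},r$ and $r^2$. The statistical descriptors inspected in [1] use mass-weighted powers 1 to 4, so they omit all three negative powers.

## 4. Prediction of the tangent modulus through moments

### 4.1. Ability of the moments to predict the tangent modulus

To test the sharpness of Theorem 2, consider a straight periodic column of $N$ spheres along the first axis, with $\phi$ fixed. Equilibrium leaves only a constant axial force, and (2) gives

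$$W=\frac{4\,\varepsilon_{11}^2\,\big(\sum_iR_i\big)^2}{\sum_i1/(E_iR_i)}.\tag{5}$$

If all $E_i=E$, the law of large numbers shows that, as $N\to\infty$,

$$E_0(\mu)\to\Omega(\mu)=\frac{3\phi E}{\pi}\,\frac{m_1^2}{m_3\,m_{-1}}.\tag{6}$$

**Theorem 3.** *For $n\ge3$, every function of $m_1,\dots,m_n$ approximates $\Omega$ with a relative error of at least $\eta_{n+2}$ on some PSD.*

*Proof.* Let $x_0<\dots<x_{n+1}$ be the points of $[a,b]$ at which $\pi_{n+1}$ alternates between $\pm\eta_{n+2}$. The weights $1/\prod_{j\ne l}(x_l-x_j)$ also alternate in sign, and they annihilate polynomials of degree at most $n$. After normalization, their positive and negative parts are therefore two PSDs $\mu,\mu'$ with the same first $n$ moments.

Name them so that $\pi_{n+1}=\eta_{n+2}$ on the support of $\mu$. Integrating the degree-$n$ polynomial $(1-\pi_{n+1}(x))/x$ against both gives

$$(1-\eta_{n+2})\,m_{-1}(\mu)=(1+\eta_{n+2})\,m_{-1}(\mu').$$

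Thus $\Omega(\mu')/\Omega(\mu)=(1+\eta_{n+2})/(1-\eta_{n+2})$. No single number is within a relative error smaller than $\eta_{n+2}$ of both values. ∎

For $s=0$, Theorem 2(a) is therefore optimal up to a shift of two in the number of moments.

The same column shows that the geotechnical descriptors cannot replace the moments. Take spheres of radius $b$ and move 9% of the mass to radius $b/3$. The sieve sizes $D_{10}$, $D_{30}$ and $D_{60}$ do not change, and neither do the coefficients of uniformity and curvature. However, (6) is multiplied by 0.36.

The extreme PSDs with given moments can also be identified. Let $\ell\ge2$, and let $\mu$ have more than $\ell$ support points. Denote by $\mu_G$ its $\ell$-point Gauss quadrature rule, and by $\mu_L$ its $(\ell+1)$-point Lobatto rule, whose nodes include $a$ and $b$. Both are PSDs with the same first $2\ell-1$ moments as $\mu$.

We use the classical remainder formulas [15]. If $w^{(2\ell)}\le0$ on $[a,b]$, they give

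$$\int w\,d\mu_L\le\int w\,d\mu\le\int w\,d\mu_G.\tag{7}$$

**Theorem 4.** *For every protocol of order 0,*

$$E_0(\mu_L)\le E_0(\mu)\le E_0(\mu_G).$$

*Proof.* Fix the fabric, the strain and all radii except $r=R_i$. The quadratic term in (2) has the form $g(f)+h(f)/r$ with $h\ge0$. The form $g$ is positive definite on $S$, because every contact force also acts on a sphere other than $i$.

Diagonalize $g$ and $h$ simultaneously, with eigenvalues $\theta_l\ge0$. The linear term in (2) is affine in $r$, so for some constants $\xi_l,\zeta_l$,

$$W(r)=\sum_l\frac{r\,(\xi_l+\zeta_lr)^2}{r+\theta_l}=(\text{quadratic in }r)-\sum_l\frac{\theta_l\,(\xi_l-\zeta_l\theta_l)^2}{r+\theta_l}.$$

Hence $W^{(2\ell)}\le0$, and (7) applies.

The three PSDs share $m_1,m_2,m_3$, so they have the same fabric law and nominal volume. Replacing the laws of the radii one at a time gives $\bar{\mathbb C}(\mu_L)\le\bar{\mathbb C}(\mu)\le\bar{\mathbb C}(\mu_G)$. Minimizing over the strain completes the proof. ∎

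For $b/a=3$ and $\ell=3$, Theorems 2 and 4 show that a tridisperse mixture bounds the modulus of a continuous PSD from above, with an excess of at most $98/96-1<2.1\%$. This is a proved elastic counterpart of the equivalence observed in [3].

### 4.2. Accuracy with noisy training data

The coefficients in (4) can be learned from input-output pairs alone, as the weights of an NN are. Fix a neutral protocol and a strain, and write

$$d=d_n,\qquad x(\mu)=(m_\lambda/m_3)_{|\lambda|\le n},\qquad M_{\max}=\sup_\mu M(\mu).$$

The vectors $x(\mu)$ form a compact set. They span $\mathbb R^d$, because the moment vectors fill a set with nonempty interior.

Choose $L\ge d$ PSDs $\mu_1,\dots,\mu_L$, with repetitions allowed, that maximize the determinant of

$$\Gamma=\sum_jx(\mu_j)\,x(\mu_j)^T .$$

This choice does not depend on the protocol. One simulation is run for each $\mu_j$. The outputs $Y_j$ are independent, with means $M(\mu_j)$ and coefficients of variation at most $v$. The prediction is the least-squares fit

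$$\hat M(\mu)=\sum_j\beta_jY_j,\qquad\beta_j=x(\mu)^T\Gamma^{-1}x(\mu_j).$$

**Theorem 5.** *With $\bar h=d/(L-d+1)$, every PSD satisfies*

$$\frac{\mathbb E\big(\hat M(\mu)-M(\mu)\big)^2}{M_{\max}^2}\le v^2\,\bar h+\eta_n^2\Big(1+\sqrt{L\bar h}\Big)^2.\tag{8}$$

*Proof.* Put $h(\mu)=x(\mu)^T\Gamma^{-1}x(\mu)$. Then $\sum_j\beta_j^2=h(\mu)$ and $\sum_jh(\mu_j)=d$.

We first recall the exchange argument of [13]. Replacing $\mu_j$ by $\mu$ multiplies $\det\Gamma$ by

$$(1-h(\mu_j))(1+h(\mu))+\beta_j^2,$$

and this factor is at most 1. Summing over $j$ gives $(L-d)(1+h(\mu))+h(\mu)\le L$, that is, $h(\mu)\le\bar h$.

The variance of $\hat M(\mu)$ is therefore at most $v^2M_{\max}^2\bar h$. The fit reproduces linear functions of $x$ exactly, so (4) bounds its bias by $\eta_nM_{\max}(1+\sum_j|\beta_j|)$. By the Cauchy-Schwarz inequality, $\sum_j|\beta_j|\le\sqrt{L\bar h}$. ∎

| Simulations $L$ | 70 | 150 | 300 | 700 |
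|---|---|---|---|---|
| Degree $n$ | 6 | 6 | 7 | 7 |
| Root mean square error, relative to $M_{\max}$ | 4.9% | 3.2% | 2.2% | 1.5% |

*Table 2. Values of bound (8), rounded up, for $b/a=3$ and $v=0.05$, the noise level reported for $E_0$ in [1]. They hold for every PSD.*

With 70 simulations, one tenth of the number used in [1], the error is already below $vM_{\max}$. The two figures are not a direct benchmark, since [1] reports average discrepancies against noisy measurements of a fitted modulus.

For a general target accuracy $\delta$, take the least $n$ with $\eta_n(1+\sqrt{2d_n})\le\delta/2$, and set $L=2d+\lceil2dv^2/\delta^2\rceil$. The right-hand side of (8) is then at most $\delta^2$. Since $n=O(\log(1/\delta))$, small $\delta$ requires only

$$L\le\Big(1+\frac{v^2}{\delta^2}\Big)\exp\Big(C\sqrt{\log(1/\delta)}\Big),$$

where $C$ depends only on $b/a$. Averaging repeated tests of a *single* PSD already takes $v^2/\delta^2$ runs. Predicting all PSDs costs an extra factor that grows more slowly than any power of $1/\delta$.

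### 4.3. Smallest size of the training dataset

We finally show that this extra factor is of the right order when there is no noise. Consider deterministic methods that choose PSDs, possibly adaptively, and receive the exact values $M(\mu)$. Let $L^*(\delta)$ be the least number of evaluations with which such a method predicts $M$ on all PSDs to within $\delta M_{\max}$, for every $N$, strain and neutral protocol.

**Theorem 6.** *There are constants $c,C>0$, depending only on $b/a$, such that for all sufficiently small $\delta$,*

$$\exp\Big(c\sqrt{\log(1/\delta)}\Big)\le L^*(\delta)\le\exp\Big(C\sqrt{\log(1/\delta)}\Big).$$

The proof uses an elementary bound on coefficients.

**Lemma 2.** *If a polynomial in $k$ variables has total degree at most $J$, with $J\ge k$, and is bounded by 1 on $[1,2]^k$, then its coefficients are at most $80^J$ in absolute value.*

*Proof.* Expand the polynomial in the products $\prod_jT_{\alpha_j}(2t_j-3)$. There are fewer than $4^J$ such products, and their Chebyshev coefficients are at most $2^k\le2^J$ in absolute value. The absolute values of the coefficients of $T_l(2t-3)$ add up to $T_l(5)\le10^l$. Multiplying these three bounds gives the claim. ∎

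*Proof of Theorem 6.* For the upper bound, take $v=0$ and $L=d_n$ in (8). The error is at most $(1+d_n)\eta_nM_{\max}$, so some $n=O(\log(1/\delta))$ suffices.

For the lower bound, fix an integer $k\ge1$. We construct two protocols that agree on the evaluated PSDs and differ on another one. The constants $C_i$ below depend only on $b/a$.

*Step 1: a family of columns.* Put $\gamma=a/(320b)$ and $\varepsilon=\mathbf e_1\otimes\mathbf e_1$. For $t\in[1,2]^k$, take the column (5) with $E_j=kE/(N\gamma t_j)$ for $j\le k$, and $E_j=E$ otherwise. Let $M_t$ be its mean modulus, and define

$$y_j=\frac1{m_{-1}R_j},\qquad\nu_l=\mathbb E\,y_j^{\,l}.$$

By the law of large numbers, uniformly in $t$ and $\mu$ as $N\to\infty$,

$$\frac{M_t(\mu)}{\Omega(\mu)}\to\mathbb E\Big[\Big(1+\frac\gamma k\sum_{j\le k}t_jy_j\Big)^{-1}\Big]=\sum_\alpha g_\alpha\,t^\alpha\,\nu^\alpha .$$

Here $\alpha$ is a multi-index, $\nu^\alpha=\prod_j\nu_{\alpha_j}$ and $g_\alpha=(-\gamma/k)^{|\alpha|}\,|\alpha|!/\alpha!$. Since $y_j\le b/a$, the terms of total degree above $J$ contribute at most $160^{-J}$.

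Let $\mathcal A$ be the set of nonincreasing multi-indices with entries in $\{k+1,\dots,2k\}$. Its size $D=\binom{2k-1}{k}$ lies between $2^{k-1}$ and $4^k$. The monomials $\nu^\alpha$ with $\alpha\in\mathcal A$ are distinct. For these indices, $k^2\le|\alpha|\le2k^2$, $|\alpha|!\ge(|\alpha|/e)^{|\alpha|}$ and $\alpha!\le(2k)^{|\alpha|}$. Therefore

$$|g_\alpha|\ge(\gamma/2e)^{2k^2}.$$

*Step 2: isolating the monomials.* Let $J\ge2k^2$, and consider polynomials in $t$ of total degree at most $J$. By Lemma 2 and convex separation, the coefficient of $t^\alpha$, divided by $80^J$, lies in the convex hull of the signed point evaluations on $[1,2]^k$.

By Carathéodory's theorem, this coefficient is a combination of at most $4^J$ evaluations, at points $t_{\alpha i}$ and with weights satisfying $\sum_i|w_{\alpha i}|\le80^J$. Testing on a constant gives $\sum_iw_{\alpha i}=0$ for $\alpha\in\mathcal A$.

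Put $Z_\alpha=\sum_iw_{\alpha i}M_{t_{\alpha i}}$. For sufficiently large $N$ and every PSD, Step 1 gives

$$|Z_\alpha/\Omega-g_\alpha\nu^\alpha|\le2^{1-J}.\tag{9}$$

*Step 3: independence of the monomials.* Let $\rho=(b-a)/(b+a)$ and $R=2ab/((a+b)y)$, so that $y\in[1-\rho,1+\rho]$. Give $y$ the density

$$\frac1{2\rho}\Big(1+\sum_{l=2}^{2k}u_l\,\mathcal P_l\Big(\frac{y-1}{\rho}\Big)\Big),\qquad\sum_l|u_l|\le1,$$

where the $\mathcal P_l$ are the Legendre polynomials. This defines a PSD with $\mathbb Ey=1$, so $y=1/(m_{-1}R)$ as in Step 1.

The map from $u$ to $(\nu_2,\dots,\nu_{2k})$ is affine and triangular. Its inverse is $u_l=(2l+1)\,\mathbb E\,\mathcal P_l((y-1)/\rho)$, whose coefficients are at most $e^{C_1k}$. Hence the attainable vectors $(\nu_{k+1},\dots,\nu_{2k})$ contain a cube of side $e^{-C_2k}$, with coordinates at most $4^k$.

Map this cube affinely onto $[1,2]^k$, apply Lemma 2 with degree $k$, and map back. This shows that the coefficients of any polynomial of degree $k$ in these moments are at most $e^{C_3k^2}$ times its supremum over PSDs.

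Combining this with the bound on $g_\alpha$ and with (9), any numbers $\chi_\alpha$ with $\max_{\alpha\in\mathcal A}|\chi_\alpha|=1$ satisfy

$$\sup_\mu\Big|\sum_\alpha\chi_\alpha Z_\alpha/\Omega\Big|\ge e^{-C_4k^2}-D\,2^{1-J}\ge\tfrac12e^{-C_4k^2}.\tag{10}$$

The last inequality holds for $J=C_5k^2$, with $C_5$ a sufficiently large integer.

*Step 4: two indistinguishable protocols.* Let a reference protocol choose uniformly among the columns indexed by $(\alpha,i)$, of which there are at most $D\,4^J$. Suppose a method makes fewer than $D$ evaluations on it. There is then a vector $\chi$, with $\max|\chi_\alpha|=1$, such that $\sum_\alpha\chi_\alpha Z_\alpha$ vanishes at all the evaluated PSDs.

Change the probability of column $(\alpha,i)$ by

$$\pm\,\frac{\chi_\alpha w_{\alpha i}}{D\,320^J}.$$

These changes sum to zero and are at most $1/(D\,4^J)$ in absolute value. Both signs therefore give neutral protocols. Both return the same answers as the reference protocol, so the method makes the same evaluations and the same prediction for each.

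The ratio $\Omega/(\phi E)$ is bounded above and below by positive constants depending only on $b/a$, and $M_t\le2\Omega$ for large $N$. By (10), the method therefore errs by at least $e^{-C_6k^2}M_{\max}$ on one of the two protocols.

Thus $L^*(\delta)\ge2^{k-1}$ whenever $\delta<e^{-C_6k^2}$. Taking the largest such $k$ proves the lower bound. ∎

## 5. Conclusions

The tangent stiffness of a sphere packing with linear sticking contacts was approximated by a polynomial in the radii. The relative error decays geometrically with the degree and is independent of the size and topology of the packing.

Under the closures of Section 2.3, this makes the correlation between PSD and stiffness explicit. For a size ratio of 3 and a protocol of order 0, five moments determine $E_0$ to within 1/97, and the Gauss and Lobatto mixtures are the stiffest and softest PSDs with those moments. A protocol of order $s$ requires at most $s$ additional moments.

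For neutral protocols, the NN can be replaced by a linear fit whose error is bounded for every PSD. The number of exact evaluations needed for accuracy $\delta$ is $\exp(\Theta(\sqrt{\log(1/\delta)}))$, with no dependence on a binning of the sizes.

It remains open whether the closures describe DEM packings accurately and whether similar bounds hold once contacts slide. The proof of Theorem 5 applies to any simulated output, including the two fitted parameters of [1], if $\eta_nM_{\max}$ is replaced by the uniform distance from its mean to the span of the moment features. That distance is not bounded here, but it could be estimated from the dataset of [1] without further simulations.
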